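\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\dd}{\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\vt}{\vartheta}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}

\title{On the leading flavour term of the photon self-energy\\ to all loops in QED}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the photon self-energy in QED with $N$ massive flavours and determine, at every loop order $L$, the coefficient of the highest power $N^{L-1}$ with its exact dependence on $p^2/m^2$. We write it as a two-fold integral of elementary functions and prove that it reduces to iterated integrals over thirteen independent kernels, the same for all $L$. The only geometry required is the K3 surface of the three-loop banana graph, and no kernel contains the square of its period. In this gauge-invariant sector, a cancellation observed at three loops therefore holds to all orders. We also obtain the leading singularity at $p^2=16m^2$ for every $L\geq3$ and deduce from it that the K3 geometry never cancels.
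\end{abstract}

\section{Introduction}
\label{sec:intro}

The photon self-energy governs the running of the electric charge and enters most precision observables of Quantum Electrodynamics (QED). With one lepton mass it depends on the single variable $x=p^2/m^2$. It is thus a natural place to ask which special functions a physical quantity requires at high loop orders.

Through two loops, polylogarithms suffice~\cite{KS}. At three loops, the spectral density was obtained in~\cite{LO,Oni}, and the full self-energy by Forner, Nega and Tancredi~\cite{FNT}. Their result consists of iterated integrals built from the holomorphic period $\varpi_0$ of the K3 surface of the equal-mass banana graph. Their differential equations have 24 kernels, of which 15 survive in the finite part. In particular, everything that involves an integral over $\varpi_0^2$ cancels. They asked whether this pattern persists in other examples and how it can be explained.

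Beyond three loops, much less is known. At four loops there are expansions, Pad\'e approximations and numerical results~\cite{BMM,CS}. At five loops, parts of the first Taylor coefficient have been computed~\cite{MMS}. A four-loop integral family for the electron self-energy was solved recently~\cite{FMNT}. To our knowledge, no flavour coefficient of the massive photon self-energy has been reduced to iterated integrals beyond three loops.

In this paper we do this at all loop orders for the coefficient $\Pi_L$ of the highest power $N^{L-1}$ of the number of flavours. All fermion loops are massive. Our results are the following.
\begin{enumerate}
\item For every $L\geq2$, $\Pi_L$ is the explicit integral~\eqref{eq:master}.
\item For every $L$, $\Pi_L$ is a finite linear combination of iterated integrals over the thirteen kernels~\eqref{eq:kernels}. These contain neither $\varpi_0^2$ nor any integral of a period. They are independent modulo derivatives of arbitrary elements of the coefficient field, so the representation is unique.
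\item For every $L\geq3$, $\Pi_L$ has the branch point~\eqref{eq:thr} at $x=16$ and cannot be written through polylogarithms. The complete $L$-loop self-energy is then not polylogarithmic either, with at most $L-2$ exceptional values of $N$.
\end{enumerate}
We do not compute the lower powers of $N$. The proof of the second statement is a terminating reduction, but we do not tabulate the coefficients that it produces for individual $L$.

Several of our tools are taken from earlier work. Bubble chains were treated through a distribution in the virtuality in~\cite{Neu} and dispersively in~\cite{HKT}. The two-loop self-energy was written as an integral of the forward light-by-light amplitude in~\cite{Cott}. We use the geometric interpretation of one-loop integrals~\cite{DD} and the derivation of banana equations from Bessel functions~\cite{Van}. As in~\cite{LO}, we work with finite integrals in integer dimensions. Our rotation of the banana sector follows~\cite{PWW}, and our reduction of kernels is analogous to that of meromorphic modular forms in~\cite{BDM}. The main new step is a deformation of the banana integral by a parameter $\nu$ that generates all loop orders at once and plays the role usually played by $\epsilon$.

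Section~\ref{sec:def} sets up the calculation and section~\ref{sec:diff} gives the differential equations. We solve them in section~\ref{sec:sol}, where we also compare with known Taylor coefficients. Section~\ref{sec:cont} treats the four-electron threshold and section~\ref{sec:conc} concludes. Two appendices contain the derivations of the differential equations.

\section{Definitions and setup}
\label{sec:def}

We take $N$ flavours of equal charge and pole mass $m=1$ and renormalize on shell. As in~\cite{FNT}, the transverse photon propagator is proportional to $1/(1-\Pi)$. We work in Euclidean space, with external momentum $q$ and internal photon momentum $k$, and put
\begin{equation}
X=q^2=-x=4\sinh^2a,\qquad Y=k^2=4\sinh^2b,\qquad r_X=\sqrt{X(X+4)},
\end{equation}
and similarly for $r_Y$. We write $\vt_X=X\partial_X$ and $\Delta_X=\partial_X\vt_X$. The functions $\Pi_L$ are defined by
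\begin{equation}
\Pi=\frac\alpha\pi N P(X)+\sum_{L\geq2}\Big(\frac\alpha\pi\Big)^L\Big[N^{L-1}\Pi_L(x)+\text{lower powers of }N\Big].
\end{equation}
The one-loop term and the two-dimensional scalar bubble are
\begin{align}
P(Y)&=\tfrac13\big[\coth^2b-\tfrac83+b\coth b\,(3-\coth^2b)\big],\label{eq:P}\\
\beta(Y)&=\int_0^1\frac{\dd\xi}{1+\xi(1-\xi)Y}=\frac{4b}{r_Y}.
\end{align}

\subsection{Feynman diagrams and scalar integrals}

By Furry's theorem, the only diagrams with $L-1$ fermion loops are the two-loop diagrams with $L-2$ bubbles inserted into the photon line. Longitudinal terms drop out by the Ward identity, so the insertion replaces the propagator $1/Y$ by $P(Y)^{L-2}/Y$. Opening this line leaves the forward four-photon amplitude with both pairs of indices contracted.

Let $\chi=q\cdot k$, $S=X+Y$, $t=S-2\chi$, $\bar t=S+2\chi$, and
\begin{equation}
D_1=l^2+1,\quad D_2=(l+q)^2+1,\quad D_3=(l+q+k)^2+1,\quad D_4=(l+k)^2+1 .
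\end{equation}
Up to $k\to-k$, the Dirac traces of the four planar and the two crossed orderings give, respectively,
\begin{equation}
\begin{gathered}
8\,\frac{D_1^2-2(1+\chi)D_1+(D_2+2-X)(D_4+2-Y)}{D_1^2D_2D_4},\\
-8\,\frac{(D_1+D_3)(D_2+D_4)+(1-t)(D_1+D_3)+(1-\bar t)(D_2+D_4)+t\bar t-4}{D_1D_2D_3D_4}.
\end{gathered}
\label{eq:traces}
\end{equation}
With the measure $\dd^4l/\pi^2$, we define
\begin{equation}
C=\int\frac1{D_1D_2D_4},\qquad \dot C=\int\frac1{D_1^2D_2D_4},\qquad H=\int\frac1{D_1D_2D_3D_4}=\frac{C-C|_{k\to-k}}{\chi}.
\end{equation}
The last equality follows from $D_1+D_3-D_2-D_4=2\chi$. The four-dimensional bubble, subtracted at zero momentum, is $B(t)=2-(2+t/2)\beta(t)$.

Let $\psi$ be the angle between $q$ and $k$. The angular averages in two and four dimensions are $\av F=\frac1\pi\int_0^\pi F\,\dd\psi$ and $\av F_4=2\av{F\sin^2\psi}$. We denote the four-dimensional average of the six orderings, summed, by $32W$. With $\Phi=XY\av H_4$, eq.~\eqref{eq:traces} gives
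\begin{equation}
\begin{split}
W={}&\av{B(t)}_4+3\beta(X)+3\beta(Y)-5+(2-X)(2-Y)\av{\dot C}_4\\
&-2(2-S)\av C_4-2\av{\chi C}_4+\frac{4-S^2}{2XY}\,\Phi .
\end{split}
\label{eq:W}
\end{equation}
The ultraviolet poles of the orderings are independent of the momenta and cancel in the sum. The $O(\epsilon)$ terms of the traces can therefore change only the constant in~\eqref{eq:W}. We have fixed it by the Ward identity, $W(0,0)=0$.

\subsection{Renormalization}

Closing the photon line, with symmetry factor $\frac12$, and projecting on the transverse part gives $-\int\dd Y\,P^{L-2}\,W/(3X)$. The vertex and fermion-field counterterms cancel each other. The on-shell fermion self-energy has the integrand $1+(2-Y)/(Y+2k\cdot p)$, with $p^2=-1$. Its angular average gives a relative mass shift $\int\dd Y\,P^{L-2}\mu$ at order $(\alpha/\pi)^{L-1}N^{L-2}$, where
\begin{equation}
\mu(Y)=\tfrac14\big[1+\tfrac12(2-Y)(\coth b-1)\big].
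\end{equation}
We insert the corresponding counterterm into the one-loop term and subtract at $X=0$. This yields
\begin{equation}
\Pi_L(x)=\int_0^\infty\dd Y\,P(Y)^{L-2}\left[\frac13\,\partial_XW(0,Y)-\frac{W(X,Y)}{3X}+2\mu(Y)\,XP'(X)\right].
\label{eq:master}
\end{equation}
At large $Y$, the $1/Y$ term of $W$ is a combination of insertions of the mass operator and of $F_{\mu\nu}F_{\mu\nu}$. The two subtractions remove it. The integral therefore converges, which justifies removing the regulator in the integrand. Appendix~\ref{app:av} expresses $W$ as a single integral of elementary functions, so~\eqref{eq:master} is a two-fold integral for every $L$.

\subsection{The K3 geometry}
\label{sec:K3}

Put $\vt=x\partial_x$, $r=r_X=\sqrt{x(x-4)}$ and $R=\sqrt{(4-x)(16-x)}$. We write the Picard--Fuchs operator of the three-loop banana graph as
\begin{equation}
\cL=\vt^3-\frac2x(2\vt-1)(5\vt^2-5\vt+2)+\frac{64}{x^2}(\vt-1)^3 .
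\end{equation}
It is skew-adjoint with respect to $\dd x/x$. It is also a symmetric square~\cite{PT}, with solutions $x\varpi_0\{1,\ell,\ell^2\}$. Here $\varpi_0=1+x/16+\dots$ is the period used in~\cite{FNT} and $\ell=\log(-x)+O(x)$. Consequently
\begin{equation}
\ell'=\frac8{xR\varpi_0},\qquad \cL=\frac{64}{x\varpi_0}\,\vt\,\partial_\ell^2\,\frac1{x\varpi_0},
\label{eq:fact}
\end{equation}
and $\varpi_0''$ lies in $\mathbb C(x)[\varpi_0^{\pm1},\varpi_0']$. By the modular parametrization of the family~\cite{BKV}, the differential Galois group of $\cL$ over $\mathbb C(x,r,R)$ is $SO(3,\mathbb C)$. We will also use the local behaviour
\begin{equation}
\begin{aligned}
\cL\,x^n&=n^3x^n-2(2n-1)(5n^2-5n+2)x^{n-1}+64(n-1)^3x^{n-2},\\
\cL\,(x-x_0)^n&\propto n(n-1)(2n-1)(x-x_0)^{n-2}+O\big((x-x_0)^{n-1}\big),\qquad x_0=4,16 .
\end{aligned}
\label{eq:local}
\end{equation}

\section{Differential equations and $\nu$-factorization}
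\label{sec:diff}

\subsection{Equations at fixed photon virtuality}

Let $C_2$ be the triangle $C$ in two dimensions, with measure $\dd^2l/\pi$, and define
\begin{equation}
\sigma_j=\av{\chi^j\beta(t)},\qquad E=\av{C_2}.
\end{equation}
By eq.~\eqref{eq:tri}, $W$ is a linear combination of
\begin{equation}
1,\quad\beta(X),\quad\beta(Y),\quad\sigma_0,\dots,\sigma_3,\quad E,\quad\Phi,
\label{eq:list}
\end{equation}
with coefficients that are Laurent polynomials in $X$ and $Y$. These functions obey
\begin{gather}
\big[(4+X+3Y)\vt_X+(4+3X+Y)\vt_Y+2+S\big]\sigma_0=2,\label{eq:s1}\\
\Delta_X\sigma_0=\Delta_Y\sigma_0,\label{eq:s2}\\
\Delta_X^j\av{t^j\beta(t)}=\prod_{i=1}^j(\vt_X+\vt_Y+i)^2\,\sigma_0,\label{eq:s3}\\
r_X\partial_X(r_XE)=(2\vt_X+\vt_Y+1)\sigma_0,\label{eq:E}\\
\partial_X\Phi=\frac{Y(Y+4)E-\sigma_1}{4+S}+\sigma_0-\frac{\sigma_1}X-\beta(X).\label{eq:Phi}
\end{gather}
The first two can be read off from the series
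\begin{equation}
\sigma_0=\sum_{i,j\geq0}\frac{(-1)^{i+j}\,(i+j)!^4}{(2i+2j+1)!\;i!^2j!^2}\,X^iY^j .
\end{equation}
The third holds because $\Delta_X$ and $\vt_X+\vt_Y$ act on $\av{F(t)}$ as $\Delta_t$ and $\vt_t$ act on $F$. The last two are derived in appendix~\ref{app:av}. Since $\Phi$, $E$ and $\sigma_j$ are symmetric in $X$ and $Y$, eq.~\eqref{eq:Phi} implies a relation without the denominator $4+S$,
\begin{equation}
(\partial_X-\partial_Y)\Phi=(Y-X)E+\Big(\frac1Y-\frac1X\Big)\sigma_1+\beta(Y)-\beta(X).
\label{eq:Phi2}
\end{equation}

\subsection{A deformed banana integral}

Each bubble raises the degree of the integrand in $b$ by one. To generate all powers of $b$, we use the Hankel transform $\widehat F=\int_0^\infty F(\rho)J_0(\rho\sqrt X)\,\rho\,\dd\rho$. It maps $\theta=\rho\partial_\rho$ to $-2(\vt+1)$ and $\rho^2$ to $4x^{-1}\vt^2$. For small $\nu$,
\begin{equation}
\widehat{K_\nu^2}\,(Y)=\frac\pi{\sin\pi\nu}\,\frac{\sinh2\nu b}{r_Y}.
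\end{equation}
Indeed, both sides are analytic at $Y=0$, agree there, and are annihilated by $\partial_Y(4\vt_Y+2)+(\vt_Y+1)^2-\nu^2$. In particular $\widehat{K_0^2}=\beta/2$. For every polynomial $Q$, the convolution theorem then gives
\begin{equation}
\int_0^\infty\dd Y\,\sigma_0(X,Y)\,Q(\vt_Y)\frac{\sinh2\nu b}{r_Y}=\frac{4\sin\pi\nu}\pi\,\Big[K_0^2\,Q(-1-\tfrac12\theta)K_\nu^2\Big]^{\wedge}(X).
\label{eq:conv}
\end{equation}

Set $\lambda=\nu^2$, $\phi=K_0K_\nu$ and $\omega=K_\nu\theta K_0-K_0\theta K_\nu$, and define
\begin{equation}
u=x\,\widehat{\phi^2},\qquad v=x\,\widehat{\phi\omega},\qquad w=x\,\widehat{\omega^2}.
\end{equation}
These functions are analytic in $x$ and $\lambda$ near the origin, where their Taylor coefficients are convergent Bessel moments. We write $u=\sum_ju_j\lambda^j$, and likewise for the others. Up to normalization, $u_0/x$ is the three-loop banana integral in two dimensions. Appendix~\ref{app:bessel} shows that the transform in~\eqref{eq:conv} is a combination of $u,v,w$ and their derivatives over $\mathbb C[x^{\pm1},\lambda]$, and that
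\begin{equation}
\begin{gathered}
\vt w=\lambda v,\qquad \vt^2s=\lambda(\lambda u+w),\qquad s:=-6r\Big(\frac{rv}x\Big)'+3w+\lambda\Big(5-\frac8x\Big)u,\\
\cL u=\lambda(g\vt+\vt g)u+\frac12\vt s-\frac\lambda2\Big(5-\frac8x\Big)v+c(\lambda),\qquad g=\frac54-\frac8x .
\end{gathered}
\label{eq:sys}
\end{equation}
Here $\vt g$ is a product of operators. The constant $c(\lambda)$ is fixed by evaluating the last equation at $x=0$.

We now choose the basis
\begin{equation}
\begin{gathered}
J_1=\frac u{x\varpi_0},\qquad J_2=\frac{\partial_\ell J_1}\nu,\qquad J_3=\frac{\partial_\ell J_2}\nu-\frac{gx^2\varpi_0^2}{64}J_1,\\
J_4=\frac{rv}{\nu x},\qquad J_5=\frac w{\nu^2},\qquad J_6=\frac s{\nu^2},\qquad J_7=\frac{\vt s}{\nu^3},\qquad J_8=\frac c{\nu^3}.
\end{gathered}
\end{equation}
We use~\eqref{eq:fact} together with
\begin{equation}
x\varpi_0\,(g\vt+\vt g)u=gx^2\varpi_0^2\,\vt J_1+\vt\big(gx^2\varpi_0^2J_1\big).
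\label{eq:skew}
\end{equation}
With $\kappa=(5x-32)\varpi_0/(32R)$, the system~\eqref{eq:sys} becomes $\nu$-factorized,
\begin{equation}
\begin{aligned}
J_1'&=\nu\,\ell'J_2, & J_5'&=\nu J_4/r,\\
J_2'&=\nu\,(\ell'J_3+\kappa J_1), & J_6'&=\nu J_7/x,\\
J_3'&=\nu\Big[\kappa J_2+\frac{\varpi_0}{128}\Big(J_7+2J_8-\frac{5x-8}rJ_4\Big)\Big],\qquad & J_7'&=\nu\,(\varpi_0J_1+J_5/x),\\
J_4'&=\frac\nu{6r}\big[3J_5-J_6+(5x-8)\varpi_0J_1\big], & J_8'&=0 .
\end{aligned}
\label{eq:can}
\end{equation}
A general perturbation of $\cL$ would add to $J_3'$ a term proportional to $\varpi_0^2J_1$, as dimensional regularization does. Here this term is absent because $g\vt+\vt g$ is skew-adjoint, like $\cL$ itself. This is the content of~\eqref{eq:skew}.

\section{Analytic solution to all loops}
\label{sec:sol}

Let $\cR=\mathbb C[x^{\pm1},(x-4)^{-1},r]$. We denote by $\cM_n$ the smallest vector space of functions on $x<0$ that contains $1,u_0,\dots,u_{n-1}$ and is closed under multiplication by $\cR$, differentiation and integration. Thus $\cM_0$ is polylogarithmic. Expanding~\eqref{eq:sys} in $\lambda$ and using induction on $j$, we find, in this order,
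\begin{equation}
w_j,\ s_j,\ v_j,\ \cL u_j\ \in\ \cM_j .
\label{eq:lower}
\end{equation}
We first show that
\begin{equation}
\Pi_L\in\cM_n,\qquad n=\Big\lfloor\frac{L-1}2\Big\rfloor,
\label{eq:member}
\end{equation}
and then describe $\cM_n$ by iterated integrals.

\subsection{Integration over the photon virtuality}

Let $\cT$ be the smallest vector space that contains $g_i=b^{2i}$ for $0\leq i\leq n$ and is closed under $\partial_Y$ and multiplication by $Y^{\pm1}$. With $f_i=b^{2i+1}/r_Y$ we have $\partial_Yg_i=if_{i-1}$. Since $\coth b=r_Y/Y$, eq.~\eqref{eq:P} shows that $P^{L-2}\in\cT$. We also note that
\begin{equation}
\big[Y(Y+4)\partial_Y^2+(Y+2)\partial_Y\big]g_i=\tfrac12i(2i-1)\,g_{i-1}.
\label{eq:g}
\end{equation}

Individual terms of~\eqref{eq:master} diverge, so we use finite parts. Call $G(X,Y)$ admissible if at $Y=0$ and $Y=\infty$ it has expansions in integer powers of $Y$ and powers of $\log Y$, locally uniform in $X$, with coefficients in $\cM_0$. All functions in~\eqref{eq:list} are admissible. For $\sigma_j$ this follows by expanding $\beta(t)$ under the angular integral. For $E$ and $\Phi$ it follows by integrating~\eqref{eq:E} and~\eqref{eq:Phi} from $X=0$.

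For $f\in\cT$, let $[G,f]$ be the constant term of $\int_\delta^\Lambda Gf\,\dd Y$ as $\delta\to0$ and $\Lambda\to\infty$. This pairing commutes with $\partial_X$. Integration by parts in $Y$ produces boundary terms in $\cM_0$ only. We write $\equiv$ for equality modulo $\cM_n$.

Let $\cN$ be the space of admissible $G$ with $[G,f]\equiv0$ for all $f\in\cT$. It is closed under $\partial_X$, $\partial_Y$ and multiplication by $\cR$ and $Y^{\pm1}$. An admissible $G$ belongs to $\cN$ whenever $\partial_XG$ does. The functions $1,\beta(X),\beta(Y)$ lie in $\cN$, and the counterterms in~\eqref{eq:master} contribute elements of $\cM_0$. To prove~\eqref{eq:member}, it remains to show that $\sigma_j$, $E$ and $\Phi$ lie in $\cN$.

\subsubsection*{The sunrise and triangle sectors}

Write $I[f]=[\sigma_0,f]$, and call $f$ reducible if $I[Q(\vt_Y)f]\equiv0$ for all polynomials $Q$. By~\eqref{eq:conv} and~\eqref{eq:lower}, the functions $f_0,\dots,f_{n-1}$ are reducible.

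Eq.~\eqref{eq:s2} gives $I[\Delta_Yf]\equiv\Delta_XI[f]$. As $\vt_Y\Delta_Y=\Delta_Y(\vt_Y-1)$ and $\cM_n$ is closed under integration, $f$ is reducible if and only if $\Delta_Yf$ is. The identities
\begin{equation}
\Delta_Y(Yf)=(\vt_Y+1)^2f,\qquad \Delta_Yg_i=i(\vt_Y+1)f_{i-1}
\end{equation}
then show that multiplication by $Y$ preserves reducibility and that all $g_i$ are reducible. Differentiating~\eqref{eq:g} $j$ times gives
\begin{equation}
(4j-2)\,\partial_Y^{j+1}g_i=-\big[4\Delta_Y+(\vt_Y+j)^2\big]\partial_Y^jg_i+\tfrac12i(2i-1)\,\partial_Y^jg_{i-1}.
\end{equation}
By induction, every element of the span $\cT_+$ of the functions $Y^l\partial_Y^jg_i$, $l\geq0$, is reducible.

Every element of $\cT$ has the form $f=Y^{-j}h$ with $h\in\cT_+$. We proceed by induction on $j\geq1$. Pairing~\eqref{eq:s1} with $f$ gives
\begin{equation}
\begin{split}
&\big[(4+X)\vt_X+2+X+(j-1)(4+3X)\big]I[f]\\
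&\qquad\equiv(4+3X)\,I[Y^{1-j}\partial_Yh]-3\vt_XI[Yf]+I[\vt_Y(Yf)] .
\end{split}
\end{equation}
The right side lies in $\cM_n$ by the induction hypothesis. The homogeneous solution is $r^{-1}[X(X+4)^2]^{1-j}$, a unit of $\cR$. Hence $I[f]\equiv0$, that is, $\sigma_0\in\cN$. Eqs.~\eqref{eq:s3} and~\eqref{eq:E} now give $\sigma_j\in\cN$ and $E\in\cN$.

\subsubsection*{The top sector}

Write $\Psi[f]=[\partial_X\Phi,f]$. By~\eqref{eq:Phi} and~\eqref{eq:Phi2}, both $(4+X+Y)\partial_X\Phi$ and $(\partial_X-\partial_Y)\Phi$ lie in $\cN$. Therefore
\begin{equation}
\Psi[Y^{\pm1}f]\equiv(-4-X)^{\pm1}\,\Psi[f],\qquad\Psi[\partial_Yf]\equiv-\partial_X\Psi[f].
\label{eq:Psi}
\end{equation}
Applying these rules to~\eqref{eq:g}, we obtain
\begin{equation}
(r_X\partial_X)^2\,\Psi[g_i]\equiv\tfrac12i(2i-1)\,\Psi[g_{i-1}].
\end{equation}
Thus $\Psi[g_i]\equiv0$ by induction on $i$, and~\eqref{eq:Psi} extends this to all of $\cT$. Hence $\Phi\in\cN$, which proves~\eqref{eq:member}.

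\subsection{Solution in terms of iterated integrals}
\label{sec:iter}

We now prove our main result. \emph{For every $L\geq2$, $\Pi_L$ is a finite linear combination, with coefficients in $\mathbb C(x,r,R)[\varpi_0^{\pm1},\varpi_0']$, of iterated integrals over the kernels}
\begin{equation}
\frac1x,\quad\frac1{x-4},\quad\frac1r,\qquad\frac1{xR\varpi_0},\qquad f\varpi_0\ \ (f\in\mathcal B),\qquad\frac{(5x-32)\varpi_0}R,
\label{eq:kernels}
\end{equation}
\emph{where}
\begin{equation}
\mathcal B=\Big\{1,\ \frac1x,\ \frac1{x-4},\ \frac1{(x-4)^2},\ \frac xr,\ \frac1r,\ \frac1{xr},\ \frac1{(x-4)r}\Big\}.
\end{equation}
\emph{The last kernel does not occur for $L\leq4$.} We do not claim that every kernel in the list occurs.

We first show that $\mathcal B$ spans $\cR/\cL\cR$. By~\eqref{eq:local}, we can remove all poles at $x=4$ of order at least $5/2$. Modulo $\mathcal B$, this leaves the monomials $x^j$ and $x^j/r$. The functions $\cL x^j$ remove the positive powers of $x$ when $j\geq1$, and the powers below $x^{-1}$ when $j\leq0$. Since $1/2$ is a local exponent at $x=4$, the function $r\,\cL(rx^j)$ is a Laurent polynomial. Its powers range from $x^{j-1}$, with a nonzero coefficient, to $x^{j+2}$, with coefficient $(j+1)^3$. These functions remove $x^j/r$ for $|j|\geq2$.

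Next, consider the functions $F$ obtained from $1$, or from $\int fu_j\,\dd x/x$ with $f\in\mathcal B$ and $j<n$, by repeated integration against the first three kernels. We claim that
\begin{equation}
\cM_n\ \text{is spanned over $\cR$ by these $F$ and by the $\vt^iu_j$ with $i\geq0$, $j<n$.}
\label{eq:span}
\end{equation}
This span is closed under differentiation. We show by induction on $n$ that it is closed under integration. Let $h\in\cR$.

Integration by parts reduces $\int h\,\vt^iu_j\,\dd x/x$ to the case $i=0$. There we write $h$ as $\cL\tilde h$ plus a combination of elements of $\mathcal B$. By skew-adjointness, $\cL\tilde h$ contributes boundary terms and $-\int\tilde h\,\cL u_j\,\dd x/x$. This integral lies in $\cM_j$ by~\eqref{eq:lower}, so the induction hypothesis applies.

For $\int hF\,\dd x$, note that $\cR$ is the ring of functions on a sphere with four punctures. Hence $h$ equals $\tilde h'$ plus a combination of the first three kernels, for some $\tilde h\in\cR$. Integration by parts leaves $\int\tilde hF'\,\dd x$, in which $F'$ contains one integration fewer than $F$. Repeating this step proves~\eqref{eq:span}.

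Finally, we solve~\eqref{eq:can} order by order in $\nu$. This expresses $u_j/(x\varpi_0)$ through iterated integrals over~\eqref{eq:kernels} with constant coefficients. The same then holds for every $F$, and the derivatives of $u_j$ have coefficients in the stated ring. For $L\leq4$ only $u_0$ is needed. Since $\cL u_0$ is constant, eq.~\eqref{eq:fact} shows that $u_0$ requires only the kernels $\ell'$ and $\varpi_0$. Together with~\eqref{eq:member}, this completes the proof.

\subsubsection*{Independence of the kernels}

Let $\mathbb K=\mathbb C(x,r,R)$ and $\mathbb F=\mathbb K(\varpi_0,\varpi_0')$. Iterated integrals with a fixed base point are linearly independent over $\mathbb F$ if and only if no nonzero constant combination of their kernels equals $h'$ with $h\in\mathbb F$~\cite{DDMS}. Suppose that
\begin{equation}
h'=e_0\,\ell'+e_1+e_2\varpi_0
\end{equation}
is such a combination, with $e_0\in\mathbb C$ and $e_1,e_2\in\mathbb K$.

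The group $SO(3,\mathbb C)$ acts on the Picard--Vessiot field $\mathbb F(\ell)$ and commutes with differentiation. The conjugates of $h-e_0\ell$ span a finite-dimensional representation, because their derivatives do. By complete reducibility, $h-e_0\ell=h_1+h_2$, where $h_1'=e_1$ with $h_1\in\mathbb K$, and $h_2'=e_2\varpi_0$ with $h_2$ transforming like $\varpi_0$. The last property means that $h_2\in\mathbb K\varpi_0+\mathbb K\varpi_0'+\mathbb K\varpi_0''\subset\mathbb F$.

Elements of $\mathbb F$ have no logarithms at $x=0$, so $e_0=0$. Taking residues gives $e_1=0$. The equation for $h_2$ becomes an operator identity $\vt\mathcal D-e_2=\tilde h\,\cL$, with $\mathcal D$ of order at most two and $\tilde h\in\mathbb K$. Its adjoint, applied to $1$, gives $e_2=\cL\tilde h$.

Now $e_2$ is bounded at infinity. Its poles have order at most $2$ at $x=4,16$ and at most $3/2$ at $x=0$, and there are no others. By~\eqref{eq:local}, the algebraic function $\tilde h$ has no poles and vanishes at $x=0$. Hence $\tilde h=0$ and $e_2=0$. The representation of $\Pi_L$ is therefore unique.

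\subsection{Local solution close to $p^2=0$}

We check the normalization and the subtractions in~\eqref{eq:master} through the coefficient $c_L$ in $\Pi_L=c_LX+O(X^2)$. With $T=\tanh b$, expanding the integrand gives
\begin{equation}
c_L=\int_0^\infty\dd b\,P^{L-2}\left[\frac{4(1+2T)}{15(1+T)^2}-\frac{Q_1-15\,b\,(1-T^2)\,Q_2}{8640}\right],
\end{equation}
where
\begin{equation}
\begin{aligned}
Q_1&=-75T^{-3}+1595T^{-1}-930T+2218T^3-1395T^5+315T^7,\\
Q_2&=-5T^{-4}+103T^{-2}+6-98T^2+79T^4-21T^6 .
\end{aligned}
\end{equation}
Integration by parts reduces this to moments of $\coth b-1$, $\tanh b-1$ and $1/\sinh2b$, which are zeta values. We find
\begin{equation}
\begin{aligned}
c_2&=\frac{41}{162},\qquad\qquad c_3=-\frac{11407}{46656}+\frac{\pi^2}{45}+\frac{203}{3456}\zeta_3,\\
c_4&=\frac{83971}{314928}-\frac{8\pi^2}{2025}-\frac{1291}{7776}\zeta_3,\\
c_5&=-\frac{215533217}{661348800}+\frac{637423}{680400}\zeta_3+\frac{4\pi^4}{2025}-\frac{713}{768}\zeta_5 .
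\end{aligned}
\end{equation}
The values $64c_2$ and $256c_3$ agree with the $N$ and $N^2$ terms in eqs.~(D.3) and~(D.8) of~\cite{Oni}. The value $4c_4$ agrees with the four-loop $n_l^3$ term of the first moment in~\cite{BMM}. The QCD counterpart of $c_5$ was computed in~\cite{MMS}; we have not compared with it.

\section{Analytic continuation to the four-electron threshold}
\label{sec:cont}

For $L\geq3$, the bubble chain obeys the dispersion relation
\begin{equation}
P(Y)^{L-2}=\int_4^\infty\frac{\dd M^2}{M^2}\,\frac{Y\varrho_L(M^2)}{Y+M^2},\qquad\varrho_L=\frac1\pi\operatorname{Im}P(-M^2+i0)^{L-2}.
\end{equation}
Thus $\Pi_L$ is a superposition of two-loop self-energies with photon mass $M$~\cite{HKT}. Their two-electron cuts are one-loop form factors, which are analytic for $x>4$. Their three-particle cuts are supported on $\sqrt x>2+M$. Near $x=16$ these cuts probe only $M\simeq2$. There $P(-4)=-8/9$, and
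\begin{equation}
\varrho_L\simeq\frac{L-2}2\Big(-\frac89\Big)^{L-3}\sqrt{M-2}.
\end{equation}

To evaluate the cut, we set $D_2=D_4=0$ in~\eqref{eq:traces}. Near threshold, $D_1$ and $D_3$ equal $\chi$ up to terms that are odd in the relative momentum of the pair and drop out at leading order. Adding the cut through $D_1$ and $D_3$, we obtain
\begin{equation}
\frac{8\pi^4}3\int\dd\Phi_3\,\frac{XY-\chi^2+(2-S)(t+4)}{\chi^2}\simeq-\frac{5\pi^2}{512\sqrt2}\,\big(\sqrt x-2-M\big)^3 ,
\end{equation}
where $\dd\Phi_3$ is the three-body phase space. To see this, let $T_1$ be the kinetic energy within the pair and $T_2$ that of the pair relative to the photon. The integrand is then $-(11T_1+4T_2)/8$, and $\dd\Phi_3=\sqrt{2T_1T_2}\,\dd T_1/(64\pi^3)$. Integrating over $M$ gives the four-electron cut
\begin{equation}
\operatorname{Im}\Pi_L\big|_{4e}=-(L-2)\Big(-\frac89\Big)^{L-3}\frac{\pi^2\,(x-16)^{9/2}}{63\cdot2^{19}}\,\big[1+O(x-16)\big].
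\label{eq:thr}
\end{equation}
For $L=3$ this reproduces the coefficient $\pi^2N^2/516096$ of~\cite{Oni}, whose normalization differs by a factor $-64$. The self-energy is described as regular at $x=16$ in~\cite{FNT}. Eq.~\eqref{eq:thr} shows that $\Pi_L$ has a branch point there, although a weak one.

This branch point forces the K3 geometry to be present. By~\eqref{eq:lower}, \eqref{eq:member} and~\eqref{eq:span}, the minimal differential operator of $\Pi_L$ over $\mathbb C(x,r)$ factorizes into operators equivalent to $\partial_x$ or to $\cL$. If $\cL$ did not occur, $\Pi_L$ would be a polynomial in $\log(16-x)$ with meromorphic coefficients near $x=16$. This contradicts~\eqref{eq:thr}.

The identity component of the Galois group of this operator therefore maps onto $SO(3,\mathbb C)$ and is not solvable. A function built from algebraic functions by integration and exponentiation is called Liouvillian, and for its minimal operator this component is solvable~\cite{vdPS}. Hence $\Pi_L$ is not Liouvillian for any $L\geq3$. In particular, it cannot be written through multiple polylogarithms with algebraic arguments and coefficients.

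The complete $L$-loop self-energy is a polynomial in $N$ of degree $L-1$ without constant term. If it were Liouvillian for $L-1$ distinct positive values of $N$, interpolation would make its leading coefficient $\Pi_L$ Liouvillian. It can thus be polylogarithmic for at most $L-2$ values of $N$.

\section{Conclusions}
\label{sec:conc}

We have determined the leading flavour coefficient of the massive photon self-energy at every loop order and reduced it to iterated integrals over a fixed set of independent kernels. The three-loop K3 surface is the only geometry required, and it is required at every order from three loops on. Kernels with a squared period never appear. The reason is that adding bubbles deforms the Picard--Fuchs operator in a way that preserves skew-adjointness.

The lower powers of $N$ remain open beyond three loops. The function $W$ applies to any insertion into a single photon line, including leptons of other masses and the two-loop self-energy, and these cases are a natural next step. It would also be interesting to know whether skew-adjointness in integer dimensions accounts for the absence of squared periods in other finite quantities.

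\appendix

\section{Angular averages}
\label{app:av}

Write $s_a=\sinh a$, $c_a=\cosh a$, $\gamma=s_as_b$, $z=\cos\psi$, $\eta_\pm=\cosh(a\pm b)$ and $t=4\sinh^2c$. In this appendix, $\beta$ without an argument means $\beta(t)$.

Place the points $0,q,k$ at height one in hyperbolic upper half-space. Above the point with barycentric coordinates $\alpha_i$, the hemisphere through them has squared height $1+\alpha_1\alpha_2X+\alpha_1\alpha_4Y+\alpha_2\alpha_4t$. This is the Feynman denominator of $C$. The tetrahedron with fourth vertex at infinity therefore has volume $\cV=2\gamma\,C\sin\psi$. Its finite edges have lengths $2a,2b,2c$ and dihedral angles
\begin{equation}
\theta_a=\arg(s_b-s_az+ic_a\sin\psi),\qquad\theta_b=\theta_a|_{a\leftrightarrow b},\qquad\theta_c=\arg\sinh(c+i\psi).
\end{equation}
Each of these three complex numbers has squared modulus $(\eta_++z)(\eta_--z)$. Truncating at height one, Schl\"afli's formula~\cite{Mil} reads $\dd\cV=-a\,\dd\theta_a-b\,\dd\theta_b-c\,\dd\theta_c$. Partial fractions in $z$ give
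\begin{equation}
\begin{aligned}
\partial_\psi\cV&=\gamma(z+2\gamma)\beta-\tfrac12(h_++h_-),\\
\partial_a\cV&=\sin\psi\Big[c_as_b\beta+\frac{h_-}{2\sinh(a-b)}-\frac{h_+}{2\sinh(a+b)}\Big],
\end{aligned}
\label{eq:dV}
\end{equation}
where
\begin{equation}
h_\pm=\sinh(a\pm b)\,\frac{\beta\,\eta_\pm\sinh(a\pm b)-(a\pm b)}{\eta_\pm\pm z}.
\end{equation}
Feynman parameters give $C_2=(1+\vt_X+\vt_Y)C$ at fixed $\psi$. Hence
\begin{equation}
C_2=\frac\beta2+\frac{2(h_--h_+)}{r_Xr_Y}.
\end{equation}
Since $\cV$ vanishes at $\psi=0$ and $\psi=\pi$, we also have $\av{\partial_\psi\cV}=0$. Together these give
\begin{equation}
\av{h_-+h_+}=\tfrac12\sigma_1+\tfrac14XY\sigma_0,\qquad\av{h_--h_+}=\tfrac14r_Xr_Y(2E-\sigma_0).
\label{eq:h}
\end{equation}

\paragraph{Triangles.}
Integration by parts gives $\av C_4=\av{z\,\partial_\psi\cV}/\gamma$ and $\av{\chi C}_4=2\av{z^2\partial_\psi\cV}$. In Feynman parameters, $\dot C$ is $C_2$ with the numerator $1-\alpha_2-\alpha_4$. Tensor reduction of the two-dimensional vector triangle then yields
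\begin{equation}
2(XY-\chi^2)\,\dot C=\chi tC_2-t\beta+(X-\chi)\beta(X)+(Y-\chi)\beta(Y).
\end{equation}
After polynomial division in $z$ and use of~\eqref{eq:h}, we find
\begin{align}
\av C_4={}&\frac{\sigma_2}{XY}+\frac14\Big\{3\sigma_1-S\sigma_0-(X+4)(Y+4)E+\big[(X+4)\beta(X)+(X\leftrightarrow Y)\big]\Big\},\nonumber\\
\av{\chi C}_4={}&\frac{\sigma_3}{2XY}+\frac{\sigma_2}4+\frac1{16}\Big\{S(8+2S+XY)\sigma_0-(24+8S+3XY)\sigma_1\nonumber\\
&+r_X^2r_Y^2E-\big[r_X^2(Y+2)\beta(X)+(X\leftrightarrow Y)\big]\Big\},\label{eq:tri}\\
XY\av{\dot C}_4={}&-\sigma_2+\frac14\Big\{(8+5S+3XY)\sigma_1-S(4+S+XY)\sigma_0-XY(8+3S+XY)E\nonumber\\
&+\big[X(4+X+3Y+XY)\beta(X)+(X\leftrightarrow Y)\big]\Big\}.\nonumber
\end{align}

To derive~\eqref{eq:E}, put $D=l^2+1$ and $\Lambda_X^2=(D-X)^2+4X$. In two dimensions, the averages of $1/D_2$ and $1/D_2^2$ over the direction of $q$ are $1/\Lambda_X$ and $(D+X)/\Lambda_X^3$. Thus $\sigma_0=\int_1^\infty\dd D/(\Lambda_X\Lambda_Y)$ and $E=\int_1^\infty\dd D/(D\Lambda_X\Lambda_Y)$. We integrate the identity
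\begin{equation}
\frac{r_X}D\,\partial_X\frac{r_X}{\Lambda_X}=\vt_X\frac1{\Lambda_X}+\frac{2(D+X)}{\Lambda_X^3}
\end{equation}
against $1/\Lambda_Y$. The last term gives twice the averaged bubble with one squared propagator. By scaling, this equals $(1+\vt_X+\vt_Y)\sigma_0$, and~\eqref{eq:E} follows.

\paragraph{Box.}
The relation between $H$ and $C$ gives
\begin{equation}
\Phi=8\,\mathrm{PV}\av{\cV\tan\psi}=8\av{\log|z|\,\partial_\psi\cV}.
\end{equation}
We differentiate the first form using~\eqref{eq:dV} and
\begin{equation}
\mathrm{PV}\av{h_\pm/z}=\sinh^2(a\pm b)\,\mathrm{PV}\av{\beta/z}\mp\av{h_\pm}/\eta_\pm .
\end{equation}
The terms in $\mathrm{PV}\av{\beta/z}$ cancel, and we are left with
\begin{equation}
\partial_a\Phi=-4\sum_\pm\tanh(a\pm b)\av{h_\pm}-8a+r_X(2+Y)\sigma_0-\frac{2r_X}X\sigma_1 .
\end{equation}
Inserting~\eqref{eq:h}, $\partial_a=2r_X\partial_X$ and $\tanh(a\pm b)=(r_X\pm r_Y)/(4+S)$ gives~\eqref{eq:Phi}.

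\section{Equations for the Bessel products}
\label{app:bessel}

Let $U=\phi^2$, $V=\phi\omega$ and $Z=\omega^2$. Bessel's equation $\theta^2K_\nu=(\rho^2+\lambda)K_\nu$ implies
\begin{equation}
\begin{gathered}
\theta\omega=-\lambda\phi,\qquad\theta^3\phi=(4\rho^2+2\lambda)\theta\phi+4\rho^2\phi+\lambda\omega,\\
2\phi\,\theta^2\phi-(\theta\phi)^2=(4\rho^2+2\lambda)U-Z .
\end{gathered}
\end{equation}
It follows that $\theta Z=-2\lambda V$ and
\begin{equation}
\begin{aligned}
A:=(\theta\phi)^2&=\tfrac13\big[\theta^2U-(4\rho^2+2\lambda)U+Z\big],\qquad&\phi\,\theta^2\phi&=\tfrac12\theta^2U-A,\\
\omega\,\theta\phi&=\theta V+\lambda U,&\omega\,\theta^2\phi&=\theta^2V+\tfrac32\lambda\theta U .
\end{aligned}
\label{eq:quad}
\end{equation}
Since $2K_0\theta K_\nu=\theta\phi-\omega$, every $K_0^2\,\theta^jK_\nu^2$ is a combination of $\phi^2$, $\phi(\theta\phi-\omega)$ and $(\theta\phi-\omega)^2$ over $\mathbb C[\rho^2,\lambda]$. By~\eqref{eq:quad}, the transform in~\eqref{eq:conv} can therefore be expressed through $u,v,w$ as stated.

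Differentiating the last relation in~\eqref{eq:quad} gives
\begin{equation}
\big[\theta^3-4\rho^2(\theta+1)-2\lambda\theta\big]V=\tfrac13\lambda\big[(-5\theta^2+8\rho^2+4\lambda)U+4Z\big].
\label{eq:V}
\end{equation}
Differentiating $(\theta\phi)^2$ three times gives
\begin{equation}
\tfrac12\theta^3A=(8\rho^2+4\lambda)\theta A+\rho^2(6\theta^2+4\theta)U+3\lambda\theta^2V+4\lambda^2\theta U .
\end{equation}
After inserting $A$ from~\eqref{eq:quad}, this becomes
\begin{equation}
\begin{split}
&\big[\theta^5-4\rho^2(\theta+1)(5\theta^2+10\theta+8)+64\rho^4(\theta+2)\big]U\\
&\qquad=\lambda\big[10\theta^3-64\rho^2(\theta+1)+8\lambda\theta\big]U+\lambda\big[20\theta^2-32\rho^2-16\lambda\big]V .
\end{split}
\label{eq:U}
\end{equation}

Under $F\mapsto x\widehat F$ we have $\theta\mapsto-2\vt$ and $\rho^2\mapsto4\vt^2x^{-1}$, with no boundary terms for small $\nu$. The relation $\theta Z=-2\lambda V$ becomes $\vt w=\lambda v$, and~\eqref{eq:V} becomes $\vt^2s=\lambda(\lambda u+w)$. In the transform of~\eqref{eq:U}, every term has a left factor $\vt^2$ once we use $\lambda^2(\vt u+v)=\vt^3s$. The function on which this factor acts is analytic at $x=0$ and is annihilated by $\vt^2$, so it is constant. This is the last equation of~\eqref{eq:sys}.

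\end{document}
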